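# Gauge Threshold Corrections in General Warped Backgrounds

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the one-loop Kaluza-Klein threshold correction to gauge couplings in five-dimensional gauge theories with an arbitrary regular warp factor and arbitrary position-dependent Higgs vacuum values. The result allows Wilson lines, brane fields, brane kinetic terms and any finite number of branes and throats, and it includes the $\overline{\rm MS}$ matching constants. It rests on an exact factorization of the determinant of the physical scalar tower, in which the fifth component of the gauge field mixes with the Higgs fields. All Kaluza-Klein sums reduce to finite determinants built from classical solutions at zero momentum.

## 1. Introduction

A unified theory predicts the low energy gauge couplings only after its heavy charged particles have been integrated out [1]. In higher dimensions these particles form infinite Kaluza-Klein (KK) towers. Their threshold correction has divergent parts, which renormalize bulk and brane couplings, and a calculable finite part [2]. If the extra dimension is warped [3], the finite part grows with the logarithm of the warp factor and can be as large as the whole four-dimensional running [4,5].

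The most general explicit thresholds known to us are those of Choi, Kim and Shin [6], which extend [5]. They hold on a slice of AdS$_5$ with orbifold boundary conditions, mass mixing, and Higgs vacuum values that are constant along the fifth dimension. Brane kinetic terms are not included in the loops, and constants of order one are left open. Constant vacuum values in flat space were treated in [7]. More recently, the logarithmic running of the Planck-brane correlator in AdS$_5$ was obtained with brane masses and a Wilson line [8].

Many models fall outside these assumptions. A constant vacuum value requires tuning the bulk and brane potentials [9]. Backreaction deforms the metric [10], brane kinetic terms can be large [11], and there may be several throats [12]. The main obstacle is the scalar sector, where the fifth component of the gauge field mixes with the Goldstone fields and, in general, with other scalars. The diagonalization of this system in [6] uses constant curvature and constant vacuum values.

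Related KK sums occur in Higgs couplings to two gluons or photons, which are derivatives of thresholds with respect to a vacuum value. Falkowski summed the quark towers of gauge-Higgs unification for any warp factor [13]. The $W$ tower with a brane Higgs was summed in [14], and the scalar mode equation for one bulk doublet in a general metric appears in [9]. These works concern particular models and do not give the threshold itself.

In this paper we remove the restrictions on the geometry, the Higgs profiles and the brane terms together. The new results are the factorization (15) of the scalar determinant and the threshold formula (24). Neither requires the KK spectrum.

Several tools are taken from earlier work. The $N$-function method is that of [5,6]. Determinants of second order operators on intervals and graphs are known [15,16], and we rederive them in the form we need. Ratios of determinants related by a change of gauge go back to Schwarz [17], and Friedmann and Witten used such a ratio to express $G_2$ thresholds by analytic torsion [18]. The product rule for zeta and Fredholm determinants is known for elliptic operators [19]; we prove the version used here.

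Section 2 expresses the threshold through determinants and works out a simple scalar example. Section 3 derives the general formula and applies it. Section 4 concludes. Appendix A constructs the $N$-function, and Appendix B treats the fermions.

## 2. General structure of Kaluza-Klein threshold corrections

Let the extra dimension consist of finitely many segments $s$ whose ends are attached to branes $i$. An orbifold is one segment with two branes. On each segment

$$
ds^2=a^2(z)\,(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2),\qquad 0\le z\le \ell_s,\qquad dy=a\,dz. \tag{1}
$$

The warp factor is smooth and positive up to the ends, and has a single value $a_i$ at each brane. A prime on a profile denotes $d/dz$. Subscripts $-$ and $+$ denote values at $z=0$ and $z=\ell_s$. Each segment carries a compact gauge group, real scalars and Dirac fermions, with action

$$
S=-\int d^5x\sqrt{-G}\left[\frac{F^{MN}\!\cdot F_{MN}}{4g_5^2}+\frac12D^M\phi\cdot D_M\phi+V(\phi)+i\bar\psi\big(\Gamma^MD_M+M_F(\phi)\big)\psi\right]. \tag{2}
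$$

The dot is an invariant inner product and $M_F$ is Hermitian. The coupling $g_5$ may depend on $z$. It and the metric are treated as fixed backgrounds.

For each type of field, brane $i$ carries a finite-dimensional space $E_i$ of 4D variables $e_i$. These fix the bulk fields $u$ at the adjacent ends through linear maps, $u_\pm=\iota e_i$. They have a kinetic matrix $r_i\ge0$, and any variable annihilated by all the maps $\iota$ must have a kinetic term. A Dirichlet condition is $E_i=0$, a Neumann condition is $\iota=1$, and a pure brane field has $\iota=0$.

For gauge fields, $E_i$ is the Lie algebra $\mathfrak g_i$ of the brane gauge group and the maps $\iota$ are homomorphisms. All maps $\iota$, the matrices $r_i$ and the brane potentials $V_i$ respect this group.

The background is any smooth classical solution $\phi(z),A_z(z)$ without charged tachyons. We transform $A_z$ to zero on each segment, which moves the Wilson lines into the maps $\iota$.

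The vector fluctuations $B_\mu$ take values in the space of allowed gauge parameters $\xi(z)$. The scalar fluctuations are $X=(B,\chi)=(\delta A_z,\delta\phi)$. With $w=a/g_5^2$, the 4D kinetic terms define the norms

$$
\|\xi\|^2=\sum_s\int dz\,w|\xi|^2+\sum_i\xi_i\cdot r^V_i\xi_i,\qquad
\|X\|^2=\sum_s\int dz\,\big(w|B|^2+a^3|\chi|^2\big)+\sum_i\chi_i\cdot r^S_i\chi_i. \tag{3}
$$

The 4D potential energy is

$$
\mathcal U=\sum_s\int dz\left[\tfrac12a^3|\phi'-A_z\phi|^2+a^5V\right]+\sum_ia_i^4V_i. \tag{4}
$$

A gauge transformation shifts $X$ by

$$
\mathcal D\xi=(\xi',R\xi),\qquad R\xi=\xi\phi, \tag{5}
$$

where $R$ includes the action on brane scalars. The vector mass operator is $O_V=\mathcal D^\dagger\mathcal D$. The scalar mass operator $O_S$ is the Hessian of $\mathcal U$. Since $\mathcal U$ is gauge invariant and stationary, $O_S\mathcal D=0$. The fermion operator $O_F$ is defined in Appendix B.

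Now turn on a 4D gauge field along an unbroken generator $T_a$ and add the gauge fixing term $\frac12\|D^\mu B_\mu-\mathcal D^\dagger X\|^2$. This cancels the mixing of $B_\mu$ with $X$. Vectors and ghosts then have mass operator $O_V$, and scalars have $O_S+\mathcal D\mathcal D^\dagger$.

Each nonzero eigenvalue of $O_V$ thus gives a vector, a Goldstone boson and ghosts. Their couplings to the background are the standard 4D ones, because the norms (3) are gauge invariant. Each nonzero eigenvalue of $O_S$ gives a physical scalar. The massless scalars are the zero modes of $O_S$ orthogonal to all $\mathcal D\xi$.

All these operators commute with $T_a$, so we work in sectors of fixed squared charge $q^2$. Dimensions and determinants below refer to one sector, and are real for bosons and complex for fermions. We write the $\overline{\rm MS}$ coupling of the 4D theory of massless modes as

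$$
\frac{8\pi^2}{g_a^2(\mu)}=8\pi^2\|T_a\|^2+\Delta_a. \tag{6}
$$

The first term is the tree level value, with brane couplings renormalized at the 5D scale $\Lambda$. A brane kinetic term of one-loop size should be kept only in this term.

In $4-2\epsilon$ dimensions a real scalar of mass $m$ contributes $\frac{q^2}{12}\Gamma(\epsilon)(4\pi/m^2)^\epsilon$ to $\Delta_a$. In the same units a vector gives $4-2\epsilon-24$, its ghosts give $-2$, and a Dirac fermion gives $8$ [1]. With $\zeta(s)=\sum_{m_n\ne0}m_n^{-2s}$ for each operator, the massive modes contribute

$$
\frac{\Gamma(\epsilon)(4\pi)^\epsilon}{12}\sum_qq^2\Big[-(21+2\epsilon)\zeta_V(\epsilon)+\zeta_S(\epsilon)+8\zeta_F(\epsilon)\Big]. \tag{7}
$$

We therefore need $\zeta(0)$ and $\det'O=e^{-\zeta'(0)}$. Suppose $O$ has $n$ zero modes, and that a function $N(t)$ satisfies

$$
\partial_t\ln N={\rm Tr}(O+t)^{-1},\qquad \ln N={\rm const}\cdot\sqrt t+A\ln t+\mathcal O(t^{-1/2})\quad(t\to\infty). \tag{8}
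$$

Then $\zeta(0)=A-n$ and $\det'O=\lim_{t\to0}N(t)/t^n$, as shown in Appendix A.

Consider operators whose quadratic form and norm are

$$
Q=\sum_s\int dz\,\big(\rho|u'|^2+u\cdot\mathcal Vu\big)+\sum_ie_i\cdot\mathcal V_ie_i,\qquad
\|u\|^2=\sum_s\int dz\,\rho|u|^2+\sum_ie_i\cdot r_ie_i. \tag{9}
$$

Here $u$ has $d_s$ components on segment $s$ and $\rho$ is a positive function. This class contains $O_V$, with $\rho=w$, and the Hessian of the ungauged scalar theory, with $\rho=a^3$.

On each segment let $S$ and $C$ be the matrix solutions of $(\rho u')'=\mathcal Vu$ with $S_-=0$, $(\rho S')_-=1$, $C_-=1$ and $C'_-=0$. Write $S_s=S_+$. For given end values, the segment contributes

$$
u_-\cdot S_s^{-1}C_+u_--2u_-\cdot S_s^{-1}u_++u_+\cdot(\rho S')_+S_s^{-1}u_+ \tag{10}
$$

to the on-shell value of $Q$. Adding the brane terms gives a finite matrix $\mathcal M$ on $\oplus_iE_i$. If some $S_s$ is singular, we cut the segment into short pieces by transparent branes, with $\iota=1$ and $r_i=\mathcal V_i=0$.

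Let $d_i$ be the sum of $d_s$ over the ends attached to brane $i$, and define

$$
c_i={\det}'r_i\,\det\Big(\sum_{\text{ends at }i}\rho\,\iota^\dagger\iota\Big|_{\ker r_i}\Big),\qquad
A_i=\frac{\dim E_i+{\rm rank}\,r_i}{2}-\frac{d_i}{4}. \tag{11}
$$

For a finite matrix, $\det'$ is the product of the nonzero eigenvalues, and an empty determinant is one. Choose a basis $u^{(j)}$ of zero modes, with brane values $e^{(j)}$ and kinetic matrix $Z_{jk}=\langle u^{(j)},u^{(k)}\rangle$. Appendix A gives $A=\sum_iA_i$ and

$$
[O]\equiv\frac{{\det}'O}{\det Z}=\frac{{\det}'\mathcal M}{\det\big(e^{(j)}\cdot e^{(k)}\big)}\;\frac{\prod_s\det\big(2\sqrt{\rho_-\rho_+}\,S_s\big)}{\prod_ic_i}. \tag{12}
$$

As an example, take a real scalar with Dirichlet conditions on a slice of AdS$_5$, where $a=e^{-ky}$ and $0\le y\le L$. Let its mass be $M_S$ and put $\alpha^2=4+M_S^2/k^2$. Then $A_i=-\frac14$ and $\det O=2e^{kL/2}\sinh(\alpha kL)/\alpha k$.

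A covariant counterterm on brane $i$ carries a factor $(\Lambda a_i)^{-2\epsilon}$, so subtraction replaces $A_i/\epsilon$ by $A_i\ln(\Lambda a_i)^2$. The result is

$$
\Delta_a=-\frac{q^2}{12}\ln\frac{2\Lambda\sinh\alpha kL}{\alpha k}, \tag{13}
$$

which agrees with Table 3 of [6] up to a constant.

## 3. Gauge thresholds in general warped backgrounds

The operator $O_S$ is not of the form (9). Its quadratic form has no derivative of $B$, and its kernel is infinite-dimensional. We will replace it by two operators to which (12) applies.

The first is $O_0$, the vector operator with $R$ set to zero. Its zero modes form the algebra $\mathfrak g_c$ of allowed gauge parameters that are constant on each segment.

For the second, let $\mathcal H$ be the space of profiles $B$ orthogonal to every allowed $\xi'$. These are the Wilson line modes, and they have $wB$ constant on each segment. Define $\mathcal K$ as the Hessian of $\mathcal U$ restricted to $B\in\mathcal H$. It is the ungauged scalar Hessian with finitely many extra variables.

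Formula (12) holds for $\mathcal K$ if orthonormal coordinates on $\mathcal H$ are included among the variables $e$, with the $c_i$ unchanged (Appendix A). To obtain its matrix $\mathcal M$, put $\eta=\int B\,dz$ on each segment. Gauging $B$ away rotates the end value $\phi_++\chi_+$ by $e^{-\eta}$. Hence one uses (10) with $u_-=\chi_-$ and $u_+=\chi_+-\eta\phi_+$, and adds

$$
(a^3\phi')_+\cdot\big(\eta^2\phi_+-2\eta\chi_+\big). \tag{14}
$$

We choose compatible bases of zero modes as follows. Take a basis of the unbroken algebra $\ker O_V$, with kinetic matrix $Z_V$, and complete it by elements $\xi_b$ to a basis of $\mathfrak g_c$. The $R\xi_b$ are zero modes of $\mathcal K$. Complete them by elements $\sigma_k$ to a basis of $\ker\mathcal K$. The components of the $\sigma_k$ orthogonal to all $\mathcal D\xi$ are the massless scalars, and $Z_S$ denotes their kinetic matrix.

Then, for every background described in Section 2,

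$$
\boxed{\;{\det}'O_S=\det Z_S\;\frac{[O_V]\,[\mathcal K]}{[O_0]},\qquad \zeta_S(0)=\zeta_{\mathcal K}(0).\;} \tag{15}
$$

To prove this, we first remove $B$ by a gauge transformation. For any $B$, let $\beta$ be the allowed parameter orthogonal to $\mathfrak g_c$ for which $B-\beta'\in\mathcal H$, and set $\Theta B=R\beta$. Then $\Theta$ vanishes on $\mathcal H$, and $\Theta\Theta^\dagger=RO_0^{-1}R^\dagger$, with the inverse taken on the complement of $\mathfrak g_c$. This operator is trace class: $R$ consists of a bounded multiplication operator and finitely many brane values, and the eigenvalues of $O_0$ grow quadratically.

Subtracting $\mathcal D\beta$ from $X$ defines a map

$$
JX=(B-\beta',\ \chi-\Theta B),\qquad JJ^\dagger=1+\Theta\Theta^\dagger. \tag{16}
$$

The Hessian vanishes on gauge directions, so $O_S=J^\dagger\mathcal KJ$. Its nonzero spectrum is therefore that of

$$
\mathcal K^{1/2}JJ^\dagger\mathcal K^{1/2}=\mathcal K+YY^\dagger,\qquad Y=\mathcal K^{1/2}\Theta,
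$$

which has the same kernel as $\mathcal K$.

The operator $Y$ is bounded. Indeed, gauge invariance equates the Hessian on $(0,R\beta)$ with the Hessian on $(\beta',0)$, so

$$
\|YB\|^2=\sum_s\int dz\,a^3|\beta'\phi|^2\le{\rm const}\,\|B\|^2 .
$$

It follows that the first condition in (8) is satisfied for $\mathcal K+YY^\dagger$ by

$$
N_{\mathcal K}(t)\,\det\!\big(1+Y^\dagger(\mathcal K+t)^{-1}Y\big)
=N_{\mathcal K}(t)\,\det\!\Big(1+\Theta^\dagger\frac{\mathcal K}{\mathcal K+t}\Theta\Big). \tag{17}
$$

The logarithm of the Fredholm determinant lies between $0$ and $\|Y\|^2\,{\rm Tr}(\mathcal K+t)^{-1}=\mathcal O(t^{-1/2})$. So (17) also has the correct normalization, with the same $A$ as $\mathcal K$. This proves the second part of (15).

Let $\Pi$ project on $\ker\mathcal K$. As $t\to0$, $\mathcal K/(\mathcal K+t)$ tends strongly to $1-\Pi$. Since $\Theta$ is Hilbert-Schmidt, the Fredholm determinant tends to

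$$
\det\big(1+\Theta^\dagger\Theta-\Theta^\dagger\Pi\Theta\big)=\det(1+\Theta\Theta^\dagger)\,\det\big(\Pi(1+\Theta\Theta^\dagger)^{-1}\Pi\big)\big|_{\ker\mathcal K}. \tag{18}
$$

The last factor involves the norm

$$
\|\sigma\|_*^2=\langle\sigma,(1+\Theta\Theta^\dagger)^{-1}\sigma\rangle=\min_{\beta\perp\mathfrak g_c}\|\sigma+\mathcal D\beta\|^2. \tag{19}
$$

Let $Z_b$ be the Gram matrix of the $R\xi_b$ in this norm. In the Gram matrix of the full basis of $\ker\mathcal K$, the Schur complement of $Z_b$ is found by minimizing (19) over the remaining gauge parameters. It therefore equals $Z_S$, and

$$
{\det}'O_S=[\mathcal K]\,\det(1+\Theta\Theta^\dagger)\,\det Z_b\,\det Z_S. \tag{20}
$$

The same Fredholm determinant relates the two vector operators. Since $O_V=O_0+R^\dagger R$,

$$
\frac{N_V(t)}{N_0(t)}=\det\big(1+R(O_0+t)^{-1}R^\dagger\big).
$$

Both sides have the same logarithmic derivative. Both tend to one at large $t$, the left side because the two operators share $\rho$, $\iota$ and $r_i$.

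For small $t$, $R(O_0+t)^{-1}R^\dagger=RP_cR^\dagger/t+\Theta\Theta^\dagger+\mathcal O(t)$, where $P_c$ projects on $\mathfrak g_c$. The leading coefficient of the determinant is thus

$$
\det(1+\Theta\Theta^\dagger)\;{\det}'\big(P_cR^\dagger(1+\Theta\Theta^\dagger)^{-1}RP_c\big).
$$

The finite determinant equals $\det Z_b\det Z_V/\det Z_c$, where $Z_c$ is the kinetic matrix of the basis of $\mathfrak g_c$. Hence

$$
\frac{[O_V]}{[O_0]}=\det(1+\Theta\Theta^\dagger)\,\det Z_b. \tag{21}
$$

Equations (20) and (21) prove (15).

We next subtract the pole of (7). Let $n_V,n_S,n_L,n_R$ count the massless vectors, scalars, and left- and right-handed fermions. The map $\oplus_i\mathfrak g_i\to\oplus_s\mathfrak g_s$ given by $\xi\mapsto\xi_+-\xi_-$ has kernel $\mathfrak g_c$ and a cokernel isomorphic to $\mathcal H$. Therefore

$$
\dim\mathcal H-\dim\mathfrak g_c=\sum_i\tau_i,\qquad \tau_i=\tfrac12d_i^V-\dim\mathfrak g_i .
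$$

For $\mathcal K$ we have $A=\sum_iA_i^S+\dim\mathcal H$, where $A_i^S$ is (11) for the fields $\chi$. Also $\dim\ker\mathcal K=\dim\mathfrak g_c-n_V+n_S$. This gives

$$
\zeta_V(0)=\sum_iA_i^V-n_V,\qquad \zeta_S(0)=\sum_i(A_i^S+\tau_i)+n_V-n_S. \tag{22}
$$

These numbers are independent of the spacetime dimension, so the $\epsilon$ dependence of the mass operators does not affect the finite part of (7).

With the fermion result (B.2), the pole in each sector is $q^2(\sum_i\tilde b_i-b)/2\epsilon$, where

$$
\tilde b_i=\frac{-21A_i^V+A_i^S+\tau_i+4({\rm rank}\,r_i^F+\dim\tilde E_i)}{6},\qquad
b=\frac{-22n_V+n_S+4(n_L+n_R)}{6}. \tag{23}
$$

Here $\tilde E_i$ is the space of right-handed brane fermions. The coefficient $b$ is the beta function of the massless modes, and its pole is subtracted at the scale $\mu$. Each $\tilde b_i$ depends only on the data at brane $i$. It is the local divergence there, and is subtracted at $\Lambda a_i$. For an orbifold parity $P=\pm1$ it gives the known values, $-23P/24$ for a vector and $P/24$ for a real scalar [6].

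Expanding (7) and inserting (15), we obtain

$$
\boxed{\begin{aligned}
\Delta_a=\sum_qq^2\Big\{&\sum_i\tilde b_i\ln(\Lambda a_i)-b\ln\mu-\frac16\Big(\sum_iA_i^V-n_V\Big)-\frac23\ln{\det}'O_F\\
&+\frac1{12}\Big(20\ln[O_V]+\ln[O_0]-\ln[\mathcal K]+21\ln\det Z_V-\ln\det Z_S\Big)\Big\}.
\end{aligned}} \tag{24}
$$

The three square brackets are given by (12), and $\det'O_F$ by (B.3). The factor 20 found in [6] for constant vacuum values in AdS$_5$ is thus general. If there are no segments, (24) reduces to the 4D matching formula of [1], including its constant.

We now evaluate (24) on an interval $0\le y\le L$ with constant $g_5$ and no brane kinetic terms. The warp factor remains arbitrary. We absorb $g_5$ into the scalar fields, so that $w=a$. The parities of a vector at the two ends are $P_0$ and $P_L$.

Consider first a pure gauge theory, for which $O_V=O_0$ and $\det'O_S=1$. The two brane algebras are subspaces of the bulk algebra, one of them rotated by the Wilson line. The bulk algebra splits into lines of definite parities and planes in which the two subspaces meet at an angle $\vartheta$.

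In each block $S_s=\mathcal I\equiv\int dy/a^2$, and the on-shell form is $|e_L-e_0|^2/\mathcal I$. Formula (12) then gives Table 1. Setting $a=e^{-ky}$ in its first four rows reproduces Table 1 of [6] up to constants.

Next let a bulk Higgs field have a fixed direction and any positive profile, with orbifold boundary conditions. Take a broken generator $\xi$ that is a mass eigenvector, with local mass $M(y)=|\xi\phi|/|\xi|$. The Goldstone direction $\xi\phi$ decouples from the other scalars, since gauge invariance makes it an eigenvector of the Hessian of the potential.

For $\chi=\theta\,\xi\phi$ and $B=\hat B\xi$, with $|\xi|=1$, the second variation of $\mathcal U$ is $\int dz\,a^3M^2(\theta'-\hat B)^2$. At $\hat B=0$ this is the form of $O_0$ with weight $a^3M^2$ in place of $a$.

For parities $(--)$ there is also a Wilson line mode. It contributes $\mathcal I/\int dz\,(a^3M^2)^{-1}$ to $\det\mathcal M$, which cancels the two factors $S_s$ in the ratio $[\mathcal K]/[O_0]$. In all four cases (12) gives

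$$
\frac{[\mathcal K]}{[O_0]}=(a_0M_0)^{-P_0}(a_LM_L)^{-P_L}, \tag{25}
$$

where $M_0$ and $M_L$ are the values of $M$ at the ends.

Let $u_0$ and $u_L$ solve $\partial_y(a^2\partial_yu)=a^2M^2u$, with initial data at $y=0$ and $y=L$ respectively. At an even end take $u=1$ and $\partial_yu=0$. At an odd end take $u=0$, with the inward derivative normalized to $1/a^2$. Define the constant

$$
W=a^2(u_L\partial_yu_0-u_0\partial_yu_L).
$$

Then $\det O_V=2Wa_0^{-P_0/2}a_L^{-P_L/2}$, and the vector and its Goldstone field together give

$$
\frac{12\Delta_a}{q^2}=20\ln2W-\sum_{i=0,L}P_i\Big(20\ln a_i+11\ln\Lambda-\ln M_i+\tfrac12\Big). \tag{26}
$$

For constant $M$ in AdS$_5$, put $\alpha^2=1+M^2/k^2$. The values of $W/a_L^{P_L}$ for $(++)$, $(\pm\mp)$ and $(--)$ are

$$
\frac{M^2\sinh\alpha kL}{\alpha k},\qquad \cosh\alpha kL\mp\frac{\sinh\alpha kL}{\alpha},\qquad \frac{\sinh\alpha kL}{\alpha k}.
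$$

These reproduce Table 2 of [6] up to constants. A Higgs field of bulk mass squared $\gamma(\gamma-4)k^2$ instead admits the profile $M\propto e^{\gamma ky}$. The solutions are then $x^\nu I_\nu(x)$ and $x^\nu K_\nu(x)$, with $x=M/\gamma k$ and $\nu=1/\gamma$. The results are in Table 2.

The case $(++)$ provides an independent check of (15). For one doublet, the physical scalars obey the Dirichlet problem [9]

$$
\partial_y\big(a^{-2}M^{-2}\partial_yf\big)-a^{-2}f+m^2a^{-4}M^{-2}f=0 .
$$

At $m=0$ this is solved by $f=a^2\partial_yu_0$. Applying (12) directly gives $\det O_S=2W/[(a_0a_L)^{3/2}M_0M_L]$, in agreement with (15) and (25).

The same case relates the threshold to proton decay. Both $u_0$ and $u_L$ are at least one, so the vector propagator at zero momentum satisfies

$$
G(y,y')=\frac{g_5^2\,u_0(y_<)u_L(y_>)}{W}\ \ge\ \frac{g_5^2}{W}=G(0,L). \tag{27}
$$

Exchange between two currents with non-negative, normalized profiles therefore gives a four-fermion coefficient of at least $g_5^2/W$. By (26), this bound is fixed by the threshold and the boundary values of $a$ and $M$, whatever the interior geometry.

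Finally, consider an example in which the Goldstone field mixes with another scalar tower. Take two Higgs multiplets with the same fixed direction, different profiles and even parities, coupled to each other only on the branes. Suppose the charged block contains just their two Goldstone directions, as for the $X,Y$ bosons of $SU(5)$ with two adjoints. The vector mass is $M^2=M_1^2+M_2^2$, and gauge invariance fixes the form of $\mathcal K$ to be

$$
\sum_{j=1,2}\int dy\,a^4M_j^2(\partial_y\theta_j)^2+\sum_{i=0,L}\kappa_i\,(\theta_1-\theta_2)^2\big|_i .
$$

Take $\kappa_i>0$ and put $\mathcal I_j=\int dy/(a^4M_j^2)$. The matrix $\mathcal M$ is the Laplacian of a four-cycle with weights $\kappa_0$, $1/\mathcal I_1$, $\kappa_L$ and $1/\mathcal I_2$. The first factor in (12) is the sum of the four products of three weights. Hence

$$
\frac{12\Delta_a}{q^2}=20\ln2W-18\ln(a_0a_L)-21\ln\Lambda-1+\ln\frac{M_{1,0}M_{2,0}M_{1,L}M_{2,L}}{2\big[\kappa_0+\kappa_L+\kappa_0\kappa_L(\mathcal I_1+\mathcal I_2)\big]}. \tag{28}
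$$

The coupled system for $B$, $\theta_1$ and $\theta_2$ contributes only two integrals beyond the vector Wronskian.

## 4. Conclusion

We have obtained the one-loop gauge threshold of the theory (2) for any regular warp factor and any stable Higgs background, with Wilson lines, brane fields and brane kinetic terms, on any finite network of throats. The determinant of the mixed scalar tower factorizes exactly. What remains is to solve linear equations at zero momentum for the vectors, the ungauged scalars and the fermions, and to normalize the massless modes.

The result does not include gravitational loops, Chern-Simons terms, Higgs-dependent gauge kinetic functions or Majorana masses. A geometry that ends in a singularity must first be cut off by a brane.

## Appendix A. $N$ function on a graph

Consider a non-negative operator of the form (9). Define $S_s(t)$ and $\mathcal M(t)$ as in Section 2, with $Q$ replaced by $Q+t\|u\|^2$. We show that (8) is satisfied by

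$$
N(t)=\frac{\det\mathcal M(t)}{\prod_ic_i}\prod_s\det\big(2\sqrt{\rho_-\rho_+}\,S_s(t)\big). \tag{A.1}
$$

Let $O_D$ be the operator with Dirichlet conditions on all segments. Let $S(z,z')$ be the matrix solution that vanishes at $z=z'$ with $\rho\,\partial_zS=1$ there. The Dirichlet Green function at coincident points is $S(z,0)S_s^{-1}S(\ell_s,z)$, while

$$
\partial_tS_s=\int dz\,\rho\,S(\ell_s,z)S(z,0).
$$

Therefore $\sum_s\partial_t\ln\det S_s={\rm Tr}(O_D+t)^{-1}$.

Let $\mathcal E$ map brane data to the classical solution with those data. Every field is the sum of such a solution and a Dirichlet function, and the two are orthogonal in the form $Q+t\|u\|^2$. Hence

$$
(O+t)^{-1}=(O_D+t)^{-1}+\mathcal E\mathcal M^{-1}\mathcal E^\dagger,\qquad \partial_t\mathcal M=\mathcal E^\dagger\mathcal E. \tag{A.2}
$$

The second equation follows from stationarity of the solution. Taking the trace proves the first condition in (8).

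For large $t=p^2$, the substitution $v=\sqrt\rho\,u$ gives $v''=(p^2+\text{a bounded matrix})\,v$. Iterating the corresponding Volterra equation yields

$$
2\sqrt{\rho_-\rho_+}\,S_s=\frac{e^{p\ell_s}}{p}\big(1+\mathcal O(p^{-1})\big),\qquad
S_s^{-1}C_+=p\rho_-+\mathcal O(1),\qquad
(\rho S')_+S_s^{-1}=p\rho_++\mathcal O(1).
$$

Up to exponentially small terms, $\mathcal M$ is then block diagonal, with blocks $p^2r_i+p\sum\rho\,\iota^\dagger\iota+\mathcal O(1)$. Splitting $E_i$ into the range and kernel of $r_i$ shows that each block has determinant

$$
c_i\,p^{\dim E_i+{\rm rank}\,r_i}\big(1+\mathcal O(p^{-1})\big).
$$

This proves the second condition in (8), with $A=\sum_iA_i$.

For any function satisfying (8), put $\hat N=\lim_{t\to0}N/t^n$. Then $N/(\hat Nt^n)=\prod_{m_j\ne0}(1+t/m_j^2)$, and for $\frac12<s<1$

$$
\zeta(s)=\frac{s\sin\pi s}{\pi}\int_0^\infty\frac{dt}{t^{s+1}}\ln\frac{N(t)}{\hat Nt^n}. \tag{A.3}
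$$

Split the integral at $t=1$ and insert (8) for $t>1$. The only terms singular at $s=0$ are $(A-n)/s^2-(\ln\hat N)/s$. Thus $\zeta(0)=A-n$ and $\det'O=\hat N$.

The zero modes of $O$ correspond to the kernel of $\mathcal M(0)$. By (A.2), $\partial_t\mathcal M$ restricted to this kernel is their kinetic matrix. The leading term of $\det\mathcal M(t)$ at small $t$ then gives (12).

For $\mathcal K$, include the coordinates on $\mathcal H$ among the brane data. Equation (A.2) still holds. Eliminating the original brane variables multiplies the ungauged $\det\mathcal M(t)$ by $\det(t+m^2(t))$. Here $m^2(t)$ is the form on $\mathcal H$ obtained by minimizing the Hessian plus $t\|\chi\|^2$ over $\chi$. It lies between zero and its value at $\chi=0$, so the extra factor is $t^{\dim\mathcal H}(1+\mathcal O(t^{-1}))$. Formula (12) is therefore unchanged, and $A$ increases by $\dim\mathcal H$.

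## Appendix B. KK thresholds from bulk and brane fermions

After rescaling the bulk fermions by $a^{-2}$, their mass term is $\bar\psi_R(\partial_z+aM_F)\psi_L+{\rm h.c.}$ The brane variables $e_i$ fix the end values of $\psi_L$, and the conditions on $\psi_R$ follow by variation. A brane may also carry canonically normalized right-handed fields in a space $\tilde E_i$, with Dirac masses $\lambda_i:E_i\to\tilde E_i$.

The boundary mass mixing of [6] corresponds to tilting the image of $\iota$. A brane kinetic term for $\psi_R$ corresponds to a field in $\tilde E_i$ coupled to the end value of $\psi_L$.

The operator $O_F$ has the form

$$
Q=\sum_s\int dz\,|\psi_L'+aM_F\psi_L|^2+\sum_i|\lambda_ie_i|^2 .
$$

After integration by parts this is of type (9), with $\rho=1$. On each segment solve $\partial_yU=-M_FU$ with $U_-=1$. Put $U_s=U_+$ and $H_s=\int dz\,(U^\dagger U)^{-1}$, and define the finite matrix

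$$
\mathcal F:\ (e_i)\mapsto\big(\psi_{L+}-U_s\psi_{L-},\ \lambda_ie_i\big). \tag{B.1}
$$

The solution with $\psi_{L-}=0$ is $U(z)\int_0^z(U^\dagger U)^{-1}$ times a constant vector. It follows that $S_s=U_sH_s$ and $\mathcal M=\mathcal F^\dagger\mathcal G\mathcal F$, where $\mathcal G$ equals $(U_sH_sU_s^\dagger)^{-1}$ on segment $s$ and $1$ on $\tilde E_i$.

The left-handed zero modes correspond to $\ker\mathcal F$. An element $f\in\ker\mathcal F^\dagger$ gives a right-handed zero mode with bulk profile $U(z)^{\dagger-1}U_s^\dagger f_s$, brane components $f_i$ and squared norm $f^\dagger\mathcal G^{-1}f$. Counting dimensions gives

$$
n_L-n_R=\sum_i\big(\dim E_i-\dim\tilde E_i-d_i/2\big).
$$

Combining this with $\zeta_F(0)=\sum_iA_i^F-n_L$, we find

$$
8\zeta_F(0)=4\sum_i\big({\rm rank}\,r_i^F+\dim\tilde E_i\big)-4(n_L+n_R). \tag{B.2}
$$

Let $Z_L$ and $Z_R$ be the kinetic matrices of the zero modes obtained from orthonormal bases of the two kernels. Jacobi's identity for complementary minors gives

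$$
{\det}'\mathcal M={\det}'(\mathcal F^\dagger\mathcal F)\,\det\mathcal G\,\det Z_R .
$$

The factors $\det H_s$ cancel in (12), leaving

$$
{\det}'O_F=\frac{{\det}'(\mathcal F^\dagger\mathcal F)\,\det Z_L\det Z_R}{\prod_ic_i}\;\prod_s2^{d_s}\exp\int_sdy\,{\rm tr}\,M_F. \tag{B.3}
$$

At fixed $M_F(y)$, the interior warp factor enters only through the norms of the massless modes. This extends the insensitivity to the geometry observed in [13].

For one fermion of constant mass in AdS$_5$, (B.3) gives $2e^{\mp M_FL}$ for parities $(\pm\mp)$. For $(\pm\pm)$ it gives $2e^{kL/2}\sinh[(M_F\mp k/2)L]/(M_F\mp k/2)$. These reproduce Table 4 of [6] up to constants.

**Table 1.** Thresholds from gauge fields without a Higgs mass, for any warp factor. Here $\mathcal I=\int_0^Ldy/a^2$. The first four rows refer to one real generator and the last to one real plane.

| $(P_0P_L)$ | $12\Delta_a/q^2$ |
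|---|---|
| $(++)$ | $21\ln2L-22\ln(a_0a_L)-23\ln\Lambda+44\ln\mu+1$ |
| $(+-)$ | $21\ln2+22\ln(a_L/a_0)$ |
| $(-+)$ | $21\ln2-22\ln(a_L/a_0)$ |
| $(--)$ | $21\ln2\mathcal I+22\ln(a_0a_L)+23\ln\Lambda-2\ln\mu+1$ |
| angle $\vartheta$ | $21\ln(4\sin^2\vartheta)$ |

**Table 2.** The Wronskian in (26) for $a=e^{-ky}$ and $M\propto e^{\gamma ky}$ with $\gamma>0$. Here $\nu=1/\gamma$ and $x_i=M_i/\gamma k$.

| $(P_0P_L)$ | $W/a_L^{P_L}$ |
|---|---|
| $(++)$ | $\gamma k\,x_0x_L\,[K_{\nu-1}(x_0)I_{\nu-1}(x_L)-I_{\nu-1}(x_0)K_{\nu-1}(x_L)]$ |
| $(+-)$ | $x_0\,[K_{\nu-1}(x_0)I_\nu(x_L)+I_{\nu-1}(x_0)K_\nu(x_L)]$ |
| $(-+)$ | $x_L\,[K_\nu(x_0)I_{\nu-1}(x_L)+I_\nu(x_0)K_{\nu-1}(x_L)]$ |
| $(--)$ | $[K_\nu(x_0)I_\nu(x_L)-I_\nu(x_0)K_\nu(x_L)]/\gamma k$ |
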